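# Dimension-Free Convexity of Error Rates Beyond the Gaussian Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convexity of block error rates is studied for codes of arbitrary length in non-Gaussian channels. For every linear code on the erasure channel, the Q-factor $Q^{-1}(P_e)$ is shown to be jointly concave in the logarithms of the erasure probabilities. This is a counterpart of Ehrhard's Gaussian inequality, and it holds for all matroids. It makes the error rate jointly convex in these variables wherever it is at most $1/2$, and this constant is optimal. For minimum distance at least two, the error rate is also convex in the erasure probability itself wherever it is at most $1/15$. Thus all capacity-achieving linear codes have convex error rates on the erasure channel, as Loyka, Kostina and Gagnon conjectured for the Gaussian one. For i.i.d. log-concave noise, we determine exactly when such a dimension-free threshold exists: *it exists for all codes if and only if it exists for uncoded binary signaling*. Convexity is further established for maximum-likelihood decoding of any binary code in fast Rayleigh fading. It is shown to fail for general codes on the binary symmetric channel.

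**Index Terms:** Convexity, error rate, erasure channel, matroid, network reliability, log-concave noise, fading, Ehrhard's inequality.

## I. Introduction

Error rates enter power allocation and time-sharing problems as objectives and constraints, so it matters whether they are convex. For coded systems this cannot be read off a formula. A geometric approach that needs no formula was developed for binary detection in [3] and for arbitrary constellations in [1], [2]. A related log-concavity property of grid constellations was found in [4].

In [1], the symbol error rate (SER) is shown to be convex in the SNR, for a wide class of noise densities, once every decision region contains a sphere of the typical noise radius. This radius grows with the dimension. In the Gaussian case, packing bounds [5] make the condition incompatible with rates near capacity. Conjecture 1 of [1] proposes that capacity-achieving codes nevertheless have convex error rates. The underlying question is whether *a small error rate alone* forces convexity, regardless of the code and its length.

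For Gaussian noise and the SER of an individual codeword, a classical tool applies. Ehrhard's inequality [6], [7] shows that $Q^{-1}$ of this SER is concave in the signal amplitude, so the SER is convex wherever it is at most $1/2$. No novelty is claimed for this consequence. The inequality is closely tied to the Gaussian measure [8], and the general tools available elsewhere are weaker:

- Prékopa's theorem [9] gives log-concavity of the probability of correct decision, as observed in [2]. This yields only $P_e''\ge -(P_e')^2/(1-P_e)$. Convexity of the measure of a complement is known for certain homogeneous measures [10].
- For erasures, Lorentzian polynomials supply log-concavity statements [11]–[13], and isoperimetry controls the first derivative of the error rate [14]. The curve itself can have arbitrarily many inflection points, even for the codes of graphs [15].

The main contributions of the present paper are the following.

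- Ehrhard's inequality is shown to have an exact analogue for erasure decoding of every linear code, and more generally for every matroid.
- The log-concave memoryless noises that admit a dimension-free convexity threshold are characterized, and the threshold is given explicitly.
- Maximum-likelihood (ML) decoding in fast Rayleigh fading is covered, with or without diversity combining.
- The binary symmetric channel (BSC) is shown to admit no threshold valid for all codes.

Table I summarizes the results. All of them concern block (symbol) error rates conditioned on the transmitted codeword. For linear codes these equal the average error rate. Bit error rates are not considered.

**Table I. Convexity properties, valid for every block length.**

| Scenario | Convex when | Where |
|---|---|---|
| Erasures, linear code, jointly in $\log(1/p_j)$ | $P_e\le 1/2$ (optimal) | Theorem 1 |
| Erasures, linear code with $d\ge2$, in $p$ | $P_e\le 1/15$ | Theorem 2 |
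| Regular log-concave noise, convex decision regions | $P_{ei}\le\theta\eta/(4+2\theta)$ | Theorems 3, 4 |
| Rayleigh fading, binary code, ML decoding | $P_{ei}<(\text{uncoded error rate})/22$ | Theorem 5 |
| BSC, general code | no threshold | Proposition 1 |

The proof of Theorem 1 combines a maximum principle, in the spirit of Borell's proof of Ehrhard's inequality [7], with induction over contractions, as in [11], [12]. Theorem 2 adds an isoperimetric estimate of the type of [16], [17], used as in [14]. Theorem 3 starts from the Brascamp–Lieb variance inequality [18] with its remainder retained, as in [19].

## II. System Model

Throughout, $\varphi$ and $\Phi$ are the standard Gaussian density and distribution function, and $Q=1-\Phi$.

*Erasure channel.* A linear code of length $n$, dimension $k\ge1$ and minimum distance $d$ over $\mathbb F_q$ is used. Symbols are erased independently, symbol $j$ with probability
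$$p_j=e^{-\gamma_j},\qquad \gamma_j>0 .$$
The parameter $\gamma_j$ plays the role of the SNR. It adds under repetition, and it is the pulse energy of pulse-position modulation with ideal photon counting.

Decoding fails if the unerased columns of the generator matrix have rank less than $k$. The probability of this event is $P_e(\boldsymbol\gamma)$. It depends only on the matroid of the columns, and we allow any matroid of rank $k$. In that case $d$ is the smallest size of the complement of a hyperplane.

*Additive noise channel.* The received vector is
$$\mathbf r=\sqrt\gamma\,\mathbf s_i+\boldsymbol\xi\in\mathbb R^n,$$
where the noise has independent coordinates. The decision is correct when $\boldsymbol\xi\in\sqrt\gamma\,\Omega_i$, for a convex set $\Omega_i$ containing the origin. The minimum-distance decoder of any constellation or code is of this form. The conditional SER is
$$P_{ei}(\gamma)=\Pr\{\boldsymbol\xi\notin\sqrt\gamma\,\Omega_i\}.$$

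*Fading channel.* A binary codeword $\mathbf x\in\{\pm1\}^n$ is received as
$$r_j=\sqrt\gamma\,h_jx_j+\xi_j,$$
where all $h_j$ and $\xi_j$ are independent $\mathcal{CN}(0,1)$. The receiver knows the $h_j$ and uses ML decoding. The uncoded bit error rate is $p(\gamma)=\frac12\big(1-\sqrt{\gamma/(1+\gamma)}\big)$.

## III. Convexity in Erasure Channels

### A. Joint Convexity in the SNRs

**Theorem 1.** *Consider any linear code, or any matroid of positive rank, on the erasure channel.*

- *The Q-factor $Q^{-1}(P_e(\boldsymbol\gamma))$ is jointly concave on $(0,\infty)^n$.*
- *The set $\{\boldsymbol\gamma:P_e\le1/2\}$ is convex, and $P_e$ is jointly convex on it.*
- *The constant $1/2$ cannot be increased, even along the line $\gamma_1=\dots=\gamma_n$.*

*Proof:* See Appendix.

Note that the first statement holds at every error level. Minimizing the total energy $\sum_j\gamma_j$ subject to a target error rate is therefore a convex program for any linear code. By the second statement, time sharing among allocations with $P_e\le1/2$ never improves on their average.

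### B. Convexity in the Erasure Probability

Now let all $p_j=p$. Convexity in $p$ is stronger than convexity in $\gamma$. It fails for uncoded transmission, where $P_e=1-(1-p)^n$. The next theorem shows that distance two is enough.

The function
$$\psi(z)=\frac{zQ(z)\Phi(z)}{\varphi(z)}=\Phi(z)\int_0^\infty e^{-v-v^2/(2z^2)}\,dv$$
increases from $0$ to $1$ on $(0,\infty)$. For $d\ge2$, put $\varepsilon_d=Q\big(\psi^{-1}(d^{-1/2})\big)$.

**Theorem 2.** *Consider a linear code or matroid with $d\ge2$. Its error rate is convex in $p$ on the interval where $P_e(p)\le\varepsilon_d$. Here $\varepsilon_d>1/15$ for all $d\geq 2$, and $\varepsilon_d=\frac12-O(d^{-1/2})$.*

*Proof:* See Appendix.

### C. Capacity-Achieving Codes and Networks

**Corollary 2.1.** *Consider a sequence of linear codes with $P_e(p_0)\to0$ for some $p_0\in(0,1)$, for example a capacity-achieving one. For all but finitely many of the codes, $P_e$ is convex in $p$ on $[0,p_0]$ and jointly convex in $\boldsymbol\gamma$ on $[\log(1/p_0),\infty)^n$. The same holds if the decoder resolves ambiguities by a uniform guess.*

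*Proof:* If $d=1$ then $P_e(p_0)\ge p_0$. So eventually $d\ge2$, and Theorems 1 and 2 apply. With guessing, the error rate is
$$\sum_{j\ge0}(1-q^{-1})q^{-j}\Pr\{\text{rank}<k-j\}.$$
Each nonzero probability in this sum is the failure probability of a truncation of the matroid. It is at most $P_e$, and truncation does not decrease $d$. Hence each term is convex. ∎

Applying the two theorems to the cycle matroid of a graph gives the following.

**Corollary 2.2.** *Let the edges of a connected graph on at least two vertices fail independently with probabilities $e^{-\gamma_j}$, and let $R$ be the probability that it stays connected. Then $\Phi^{-1}(R)$ is concave in $\boldsymbol\gamma$. If the graph has no bridge, its reliability polynomial is concave wherever $R\ge14/15$.*

Thus the inflection points of [15], however numerous, never reach the high-reliability range of a bridgeless graph.

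## IV. Convexity under Non-Gaussian Noise

Let $f=e^{-V}$ be a log-concave density on the line, with distribution function $F$ and tail $\bar F=1-F$. The following condition involves only the tails.

**Definition 1.** Let $0<\theta\le1$ and $0<\eta\le1/2$. The density $f$ is *$(\theta,\eta)$-regular* if, at almost every point of its support,
$$V'\bar F\ge\theta f\ \text{ when }\bar F\le\eta,\qquad -V'F\ge\theta f\ \text{ when }F\le\eta. \tag{1}$$

**Theorem 3.** *Let the coordinates of $\boldsymbol\xi$ be independent and $(\theta,\eta)$-regular. Let $K_t\subset\mathbb R^n$ be nonempty convex sets, indexed by an open convex set $T\subset\mathbb R^m$, such that*
$$\lambda K_s+(1-\lambda)K_t\subset K_{\lambda s+(1-\lambda)t},\qquad 0\le\lambda\le1. \tag{2}$$
*Put $P(t)=\Pr\{\boldsymbol\xi\notin K_t\}$ and*
$$\varepsilon=\frac{\theta\eta}{4+2\theta}.$$
*Then the set $\{t:P(t)\le\varepsilon\}$ is convex, and $P$ is convex on it.*

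*Proof:* See Appendix.

Take $K_A=A\Omega_i$. Then $P_{ei}$ is convex in the amplitude $A$ wherever $P_{ei}\le\varepsilon$. Since $P_{ei}$ is non-increasing and $A=\sqrt\gamma$ is concave, it is also convex in the SNR there. In particular, codes whose maximal error probability vanishes at $\gamma_0$ eventually have convex conditional and average SER on $[\gamma_0,\infty)$. Linear preimages of convex sets are convex, so the same holds for correlated noise obtained by linear filtering of $\boldsymbol\xi$.

Some examples follow.

- Laplacian noise is $(1,\frac12)$-regular, so $\varepsilon=1/12$.
- For $f\propto e^{-|x|^\beta}$ with $\beta\ge1$, we have $V'\bar F/f\ge\int_0^\infty e^{-v}(1+v)^{-1}dv>\frac12$ for $x\ge1$, and $\bar F(1)\ge1/(10\beta)$. So $\varepsilon=1/(100\beta)$ will do.
- Any log-concave interference plus independent Gaussian noise of variance $\sigma^2$ is regular. Indeed $V''\le\sigma^{-2}$, so $V'\bar F/f\ge\int_0^\infty e^{-v-v^2/(2\sigma^2V'^2)}dv$ where $V'>0$. The left tail is similar.
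- Uniform noise is not regular.

The next theorem shows that regularity is exactly the right condition.

**Theorem 4.** *For i.i.d. zero-mean log-concave noise, the following are equivalent.*

1. *The density is $(\theta,\eta)$-regular for some $\theta$ and $\eta$.*
2. *There is $\varepsilon>0$ such that, for every dimension, constellation and decoder with convex decision regions, each $P_{ei}$ is convex in $\gamma$ wherever $P_{ei}\le\varepsilon$.*
3. *There is $\varepsilon>0$ with the same property for the uncoded constellations $\{\pm1\}^n$, $n\ge1$, under minimum-distance decoding.*

*Proof:* See Appendix.

## V. Convexity in Fading and Hard-Decision Channels

For binary inputs, the ML decision region is a convex cone in the space of log-likelihood ratios. This allows Theorem 3 to be applied to ML decoding, although the law of these ratios changes shape with the SNR.

**Theorem 5.** *Consider any binary code under ML decoding in the Rayleigh fading channel. Each $P_{ei}$ is convex in $\gamma$ on every interval on which*
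$$P_{ei}(\gamma)<p(\gamma)/22 .$$
*The same holds under maximum ratio combining of any number of i.i.d. branches, with $\gamma$ and $p(\gamma)$ referring to one branch.*

*Proof:* See Appendix.

Hence codes with vanishing maximal error probability at $\gamma_0$, including capacity-achieving linear codes, eventually have convex error rates on any fixed interval $[\gamma_0,\gamma_1]$.

Hard decisions can destroy this property.

**Proposition 1.** *Let $p_0\in(0,\frac12)$ and $\varepsilon>0$. There is a binary code, a codeword, and an interval of crossover probabilities arbitrarily close to $p_0$, on which the conditional ML error rate over the BSC is below $\varepsilon$ and is not convex.*

*Proof:* See Appendix.

## VI. Conclusion

A small error rate has been shown to force convexity, with no dependence on the block length, in three settings: linear codes under erasures, arbitrary codes under regular log-concave noise, and binary codes in Rayleigh fading. In the erasure case this follows from an Ehrhard inequality for matroids, and the threshold in the SNR is optimal. In the additive case the class of admissible log-concave noises is determined exactly. The constants $1/15$, $\theta\eta/(4+2\theta)$ and $1/22$ are not claimed to be optimal. Linear codes on the BSC and heavy-tailed noise remain open.

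## VII. Appendix

### A. Proof of Theorem 1

For $x\in(0,1)$ put $\kappa(x)=z/\varphi(z)$, where $z=\Phi^{-1}(x)$. Then $\kappa'=\kappa^2+\varphi(z)^{-2}$, and $x\kappa(x)\to-1$ as $x\to0$. For a smooth function $F$ with values in $(0,1)$, the Hessian of $\Phi^{-1}(F)$ is a positive multiple of
$$N[F]=\nabla^2F+\kappa(F)\nabla F\,\nabla F^T .$$
We must show that $N[F]\preceq0$ for $F=1-P_e$. The key is a two-point inequality.

**Lemma 1.** *For $0<x\le y<1$ and $\delta=y-x$,*
$$\kappa(y)\big(1-\kappa(x)\delta\big)^2\ \ge\ \kappa(x)+\big(\kappa'(x)-2\kappa(x)^2\big)\delta. \tag{3}$$

*Proof:* Write $x=\Phi(a)$ and $y=\Phi(b)$. Fix $b$, and regard $\delta$ and $T=\varphi(a)-a\delta$ as functions of $a\le b$. Then $\delta'=-\varphi(a)$ and $T'=-\delta$. After multiplication by $\varphi(a)^2$, inequality (3) becomes
$$D(a):=\frac{b}{\varphi(b)}T^2-aT-\delta\ge0 .$$
We have $D(b)=0$ and $D'=-2\delta E$, where $E=bT/\varphi(b)-a$.

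Also $E(b)=0$ and $E'=-1-b\delta/\varphi(b)\le0$. The last inequality is clear for $b\ge0$. For $b<0$ it follows from $|b|\delta\le|b|\Phi(b)\le\varphi(b)$.

Hence, for $a\le b$, we obtain in turn $E\ge0$, $D'\le0$ and $D\ge0$. ∎

We now use induction on the rank $k$. The function $F$ does not depend on loops, and it depends on parallel elements only through the sum of their $\gamma_j$. So the matroid may be assumed simple. If $k=1$, then $F=1-e^{-\gamma}$, and with $z=\Phi^{-1}(F)$,
$$N[F]=e^{-\gamma}\big(zQ(z)/\varphi(z)-1\big)<0 .$$

Let $k\ge2$. Fix $\boldsymbol\gamma$, and let $\lambda(t)$ be the largest eigenvalue of $N=N[F]$ at the point $t\boldsymbol\gamma$, for $0<t\le1$.

*Step 1: $\lambda(t)<0$ for small $t$.* Let $B(\boldsymbol\gamma)=\sum_{\text{bases }S}\prod_{j\in S}\gamma_j$. We use [13, Theorem 1.1(i)]: for a simple matroid of rank at least two, $\nabla^2B$ has signature $(+,-,\dots,-)$ on the positive orthant. Equivalently, $\nabla^2\log B$ is negative definite there.

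The function $F$ is analytic, and its lowest-order Taylor term at the origin is $B$. Hence $t\,\nabla\log F$ and $t^2\nabla^2\log F$, evaluated at $t\boldsymbol\gamma$, converge to $\nabla\log B$ and $\nabla^2\log B$ as $t\to0$. Moreover,
$$N/F=\nabla^2\log F+\big(1+F\kappa(F)\big)\nabla\log F\,\nabla\log F^T,$$
and $1+F\kappa(F)\to0$. Therefore $t^2N/F\to\nabla^2\log B\prec0$.

*Step 2: $\lambda$ cannot become positive.* Let $F_j$ be the success probability given that symbol $j$ is received. It is the success probability of the contraction by $j$, which has rank $k-1$. So $N[F_j]\preceq0$ by induction. Conditioning on symbol $j$ gives
$$\delta_j:=\partial_jF=F_j-F\ge0 .$$

Let $\mathbf v$ be a unit vector with $N\mathbf v=\lambda\mathbf v$ at the point $t\boldsymbol\gamma$. Put $g=\mathbf v^T\nabla F$, $\kappa=\kappa(F)$ and $\kappa'=\kappa'(F)$. The eigenvector equation gives
$$\mathbf v^T\nabla\delta_j=\lambda v_j-\kappa g\delta_j,\qquad \mathbf v^T\nabla^2F\,\mathbf v=\lambda-\kappa g^2 .$$
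In particular $\mathbf v^T\nabla F_j=g(1-\kappa\delta_j)+\lambda v_j$. Differentiating $N$ and using $N[F_j]\preceq0$, we find
$$\begin{aligned}
\mathbf v^T(\partial_jN)\mathbf v
&=\mathbf v^T\nabla^2F_j\,\mathbf v-\mathbf v^T\nabla^2F\,\mathbf v+\kappa'\delta_jg^2+2\kappa g\,\mathbf v^T\nabla\delta_j\\
&\le-\kappa(F_j)\big[g(1-\kappa\delta_j)+\lambda v_j\big]^2-\lambda+\kappa g^2+\kappa'\delta_jg^2+2\kappa g(\lambda v_j-\kappa g\delta_j)\\
&=-g^2\Big[\kappa(F_j)(1-\kappa\delta_j)^2-\kappa-(\kappa'-2\kappa^2)\delta_j\Big]+O(|\lambda|).
\end{aligned}$$
The constant in $O(|\lambda|)$ is uniform on each interval $t\in[t_0,1]$ with $t_0>0$. The last bracket is non-negative by Lemma 1, with $x=F$ and $y=F_j$.

The function $\lambda$ is Lipschitz on $[t_0,1]$. Its right derivative equals $\sum_j\gamma_j\mathbf v^T(\partial_jN)\mathbf v$ for some such eigenvector $\mathbf v$. Hence $\lambda'\le C|\lambda|$ almost everywhere. Choose $t_0$ with $\lambda(t_0)<0$, by Step 1. Gronwall's inequality gives $\lambda(1)\le0$, which proves the first statement.

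The second statement follows because $Q$ is convex and decreasing on $[0,\infty)$.

For the third, take a Reed–Solomon code of length $2m-1$ and dimension $m$, with all $p_j=p$. Then $-dP_e/d\gamma$ is proportional to $p^m(1-p)^{m-1}$. So $P_e$ is strictly concave in $\gamma$ when $p>m/(2m-1)$. At $p=m/(2m-1)$, the central limit theorem gives $P_e\to1/2$ as $m\to\infty$. ∎

### B. Proof of Theorem 2

Let $\Omega\subset\{0,1\}^n$ be an increasing set of erasure patterns, of probability $P$. For $x\in\Omega$, let $n_\Omega(x)$ count the erased positions whose restoration takes $x$ out of $\Omega$. Put $n_\Omega=0$ outside $\Omega$. We claim that
$$E\sqrt{n_\Omega}\ge J(P),\qquad J(P)=P(1-P). \tag{4}$$

This is trivial for $n=0$. For the induction step, let $\Omega_0\subset\Omega_1$ be the sections of $\Omega$ with the last symbol received and erased, respectively. Let their probabilities be $a\le b$, and put $\delta=b-a$. On the two sections, $n_\Omega$ equals $n_{\Omega_0}$ and $n_{\Omega_1}+1_{\Omega_1\setminus\Omega_0}$. Minkowski's inequality and induction give
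$$E\sqrt{n_\Omega}\ge(1-p)J(a)+p\sqrt{J(b)^2+\delta^2}.$$
Since $2J(b)+\delta^2\le2b-b^2\le1$, the square root is at least $J(b)+\delta^2$. Also $J(P)=(1-p)J(a)+pJ(b)+p(1-p)\delta^2$. This proves (4).

Now let $\Omega$ be the failure set. If $n_\Omega(x)>0$, the received elements span a hyperplane, and restoring any element outside it gives success. So $n_\Omega(x)\ge d$. By the Margulis–Russo formula and (4),
$$-\frac{dP_e}{d\gamma}=p\frac{dP_e}{dp}=E\,n_\Omega\ge\sqrt d\,P_e(1-P_e).$$

Write $P_e=Q(z)$, and let primes denote derivatives in $\gamma$. Theorem 1 gives $P_e''\ge z(P_e')^2/\varphi(z)$. Hence, for $z>0$,
$$p^2\frac{d^2P_e}{dp^2}=P_e''+P_e'\ge|P_e'|\big(\sqrt d\,\psi(z)-1\big).$$
This is non-negative when $P_e\le\varepsilon_d$.

Finally, $\psi(1.5)>0.72>2^{-1/2}$ and $Q(1.5)>1/15$. The asymptotic statement follows from $\psi'(0)>0$. ∎

### C. Proof of Theorem 3

Put $c=\theta/2$ and $\delta=\eta/2$. For $0<H<1$ define
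$$\ell(H)=\Big(1-\frac{1-H}{\delta}\Big)_+,\qquad \omega(H)=\frac{c\,\ell(H)}{1-\ell(H)}=c\Big(\frac{\delta}{1-H}-1\Big)_+ .$$
Note that $\ell$ is convex. Call a function $g>0$ on a Euclidean space *admissible* if it is $C^2$, has bounded first and second derivatives, and satisfies
$$\nabla^2g\succeq\frac{\omega(H)}{H}\nabla g\,\nabla g^T,\qquad H=e^{-g}. \tag{5}$$
Admissible functions are convex. The main point is that integrating out one noise coordinate preserves admissibility, with no loss in the constants.

**Lemma 2.** *Let $g(x,y)$ be admissible, with $x\in\mathbb R$, and let $\mu$ have a $(\theta,\eta)$-regular density $f=e^{-V}$. Then $G(y)=-\log\int e^{-g(x,y)}d\mu(x)$ is admissible.*

*Proof:* Fix $y$ and a direction, and let the subscript $y$ denote differentiation in that direction. Put $Z=e^{-G}=\int H\,d\mu$. Let $\nu$ have density $\rho=Hf/Z=e^{-W}$ on the open support interval of $f$. The directional derivatives of $G$ are
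$$D:=G'=E_\nu g_y,\qquad G''=E_\nu g_{yy}-\operatorname{Var}_\nu g_y .$$
So $G$ is positive and $C^2$, with bounded first and second derivatives. It remains to prove $ZG''\ge\omega(Z)D^2$.

*Step 1: a lower bound on $G''$.* Define
$$u(x)=\frac1{\rho(x)}\int_{-\infty}^x(g_y-D)\,\rho .$$
Then $u$ is locally Lipschitz, $u'-W'u=g_y-D$, and $|u\rho|\le C\min\{\nu(-\infty,x),\nu(x,\infty)\}$. Integration by parts gives
$$\operatorname{Var}_\nu g_y=-E_\nu[u\,g_{xy}].$$

For a convex $U$ that is differentiable at $\alpha<\beta$, a further integration by parts gives
$$\int_\alpha^\beta e^{-U}\big(u'^2dx+u^2dU'\big)=\int_\alpha^\beta e^{-U}(u'-U'u)^2dx+\Big[U'u^2e^{-U}\Big]_\alpha^\beta. \tag{6}$$
Take $U=W$. If $W'(\beta)>0$, convexity gives $\nu(\beta,\infty)\le\rho(\beta)/W'(\beta)$, so the boundary term at $\beta$ is at most $C^2\nu(\beta,\infty)$. Otherwise it is non-positive. The same reasoning applies at $\alpha$. Letting $[\alpha,\beta]$ exhaust the support, we obtain
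$$\operatorname{Var}_\nu g_y\ge\int\rho\,\big(u'^2dx+u^2dW'\big).$$

Write $-\operatorname{Var}=-2\operatorname{Var}+\operatorname{Var}$, and use $dW'=g_{xx}\,dx+dV'$. This gives
$$G''\ge E_\nu\big[g_{yy}+2ug_{xy}+u^2g_{xx}\big]+\int\rho\,\big(u'^2dx+u^2dV'\big).$$
With $w=g_y+ug_x$, condition (5) yields
$$ZG''\ge\int\omega(H)w^2\,d\mu+\int Hf\,\big(u'^2dx+u^2dV'\big). \tag{7}$$
Both integrands are non-negative. If $Z\le1-\delta$, then $\omega(Z)=0$ and the proof is complete. Assume therefore that $Z>1-\delta$.

*Step 2: the tails.* The set $\{x:H>1/2\}$ is an interval. By Markov's inequality, its complement has $\mu$-measure at most $2(1-Z)<\eta$. Choose a compact subinterval $I=[\alpha,\beta]$, inside the open support, such that $\mu(I^c)\le\eta$ and (1) holds at both endpoints.

Put $r=u'-V'u=w-D$ and $R=uf$, so that $R'=rf$. By (6) with $U=V$, then (1), then the Cauchy–Schwarz inequality,
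$$\begin{aligned}
\int_If\,\big(u'^2dx+u^2dV'\big)&\ge\int_Ir^2d\mu+\theta\Big(\frac{R(\beta)^2}{\bar F(\beta)}+\frac{R(\alpha)^2}{F(\alpha)}\Big)\\
&\ge\int_Ir^2d\mu+\theta\,\frac{\big(\int_Ir\,d\mu\big)^2}{\mu(I^c)} .
\end{aligned}$$
Redefine $r$ on $I^c$ as the constant that makes $\int r\,d\mu=0$. The last expression is then at least $\theta\int r^2d\mu$. Since $H>1/2$ on $I$, the second term of (7) is at least $c\int r^2d\mu$.

*Step 3: conclusion.* Put $v=r+D$. Then $\int v\,d\mu=D$, and $v=w$ on $I$. Put $\ell_I=\ell(H)1_I$ and $L=\int\ell_I\,d\mu$. From (7) and the Cauchy–Schwarz inequality,
$$\frac{ZG''}{c}\ge\int\Big[(v-D)^2+\frac{\ell_I}{1-\ell_I}v^2\Big]d\mu=\int\frac{v^2}{1-\ell_I}\,d\mu-D^2\ge\frac{L}{1-L}D^2 .$$
Let $I$ exhaust $\{H>1/2\}$ within the support. Then $L\to\int\ell(H)\,d\mu$, which is at least $\ell(Z)$ by Jensen's inequality. Hence $ZG''\ge\omega(Z)D^2$. ∎

To prove the theorem, let $\mathcal K$ be the closure of the convex set $\{(\mathbf x,t):t\in T,\ \mathbf x\in K_t\}$. Since $T$ is open, the section of $\mathcal K$ over $t\in T$ is the closure of $K_t$. This differs from $K_t$ by a null set.

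Let $d_M$ be the distance to $\mathcal K$, convolved with a smooth probability kernel supported in the ball of radius $1/M$. Put
$$g_M=\log\big(1+\exp(Md_M-\sqrt M)\big),\qquad H=e^{-g_M}.$$
Then $H\to1_{\mathcal K}$ pointwise as $M\to\infty$. Convexity of $d_M$ gives $\nabla^2g_M\succeq\frac{H}{1-H}\nabla g_M\nabla g_M^T$. Also $(1-H)\omega(H)\le H^2$, because the left side is at most $1/8$ and vanishes for $H\le3/4$. So $g_M$ is admissible.

Apply Lemma 2 to each of the $n$ coordinates in turn. The function $G_M(t)=-\log E\,e^{-g_M(\boldsymbol\xi,t)}$ is then admissible. For $P_M=1-e^{-G_M}$ this gives
$$\nabla^2P_M\succeq\big(\omega(1-P_M)-(1-P_M)\big)\nabla G_M\nabla G_M^T .$$
Since $\omega(1-\varepsilon)=1$, there is $\varepsilon'>\varepsilon$, independent of $M$, such that $\nabla^2P_M\succeq0$ wherever $P_M\le\varepsilon'$.

By dominated convergence, $P_M\to P$ on $T$. Suppose that $P(s),P(t)\le\varepsilon$. For large $M$ we have $P_M\le\varepsilon'$ at $s$ and $t$, and hence on the segment between them, because $G_M$ is convex. So $P_M$ is convex on this segment, and so is its limit $P$. ∎

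### D. Proof of Theorem 4

That 1 implies 2 was shown after Theorem 3, and 3 is a special case of 2.

Assume 3, with $\varepsilon<1$. For the all-minus word and amplitude $A=\sqrt\gamma$, the error rate is $P=1-F(A)^n$. Let $b\in(0,\infty]$ be the right end of the support. Take $A\in(0,b)$ close to $b$, at which $V$ is differentiable, and choose $n=\lceil\varepsilon/\bar F(A)\rceil-1$. Then $P\le n\bar F(A)<\varepsilon$.

Convexity in $\gamma$ gives $d^2P/dA^2\ge A^{-1}dP/dA$, that is,
$$V'+\frac1A\ge(n-1)\frac fF\ge(n-1)f .$$
Multiplying by $\bar F/f$, we obtain
$$\frac{V'\bar F}{f}\ge\varepsilon-2\bar F-\frac{\bar F}{Af}.$$
The hazard rate $f/\bar F$ of a log-concave density is non-decreasing, and it is unbounded if $b<\infty$. So the last two terms vanish as $A\to b$. The all-plus word gives the same conclusion for the left tail. Hence (1) holds with $\theta=\varepsilon/2$ and a sufficiently small $\eta$. ∎

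### E. Proof of Theorem 5

Combining of branches is equivalent to a repetition code, so it suffices to treat one branch.

The statistic $x_j\operatorname{Re}(\bar h_jr_j)$ is a Hermitian form in two independent $\mathcal{CN}(0,1)$ variables, with eigenvalues $(\sqrt\gamma\pm\sqrt{1+\gamma})/2$. Up to a common positive factor, these statistics are therefore i.i.d. copies $L_j$ of
$$L=E-E'/\tau,\qquad \tau=\big(\sqrt\gamma+\sqrt{1+\gamma}\big)^2>1,$$
where $E$ and $E'$ are independent unit exponentials. Note that $p(\gamma)=1/(1+\tau)$.

Up to a null event, the decision is correct exactly when $(L_j)$ lies in the open convex cone
$$\mathcal C=\Big\{\mathbf a:\ \sum_{j:\,x_j'\ne x_j}a_j>0\ \text{ for every other codeword }\mathbf x'\Big\}.$$
This cone is preserved by increasing coordinates. So $P_{ei}$ is continuous and non-increasing in $\tau$. As $\tau=1+2\gamma+2\sqrt{\gamma+\gamma^2}$ is concave in $\gamma$, it suffices to prove local convexity in $\tau$. Around any point where the hypothesis holds, choose an open interval $T$ and a number $\eta$ with
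$$22P_{ei}\le\eta\le\frac1{1+\tau}\quad\text{on }T.$$

The function $S(a,\tau)=\Pr\{L>a\}$ is $C^1$, and
$$S=\frac{\tau e^{-a}}{1+\tau}\quad(a\ge0),\qquad 1-S=\frac{e^{\tau a}}{1+\tau}\quad(a\le0).$$
On $a\ge0$, $\log S$ is jointly concave. On $a\le0$, we claim that $(1-S)^\beta$ is jointly convex for $\beta=4/5$.

To see this, put $b=-a$ and $y=\tau b+\log(1+\tau)$. The Hessian of $e^{-\beta y}$ in $(b,\tau)$ is a positive multiple of $\beta\nabla y\nabla y^T-\nabla^2y$. The first diagonal entry of this matrix is $\beta\tau^2>0$. With $m=\tau/(1+\tau)\ge1/2$, its determinant is
$$\beta(m^2+2m+2\tau b)-1\ge0 .$$
This proves the claim. In particular $S$ is concave on $a\le0$. Being $C^1$, $\log S$ is then concave for all $a$.

Define $\Lambda(s)=\log s$ for $s\le1-\eta$, and $\Lambda(s)=z_1-c_1(1-s)^{4/5}$ for $s\ge1-\eta$. The constants $z_1$ and $c_1>0$ are chosen to make $\Lambda$ continuously differentiable.

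The function $\sigma(a,\tau)=\Lambda(S(a,\tau))$ is concave on $\mathbb R\times T$. Indeed, it is $C^1$, and along any line the set $\{S>1-\eta\}$ is an interval. Off that interval, $\sigma=\log S$. On it we have $a<0$, so the claim applies.

Let $\zeta_j$ be i.i.d. with quantile function $\Lambda$. Their density is continuous. It equals $e^z$ up to $z=\log(1-\eta)$, and is proportional to $(z_1-z)^{1/4}$ from there to $z_1$. It is therefore log-concave and $(\frac15,\eta)$-regular.

The solutions $L_j$ of $\sigma(L_j,\tau)=\zeta_j$ have the law of $L$. They form a point of $\mathcal C$ exactly when $\boldsymbol\zeta$ belongs to
$$K_\tau=\{\mathbf z:\ \text{there is }\mathbf a\in\mathcal C\text{ with }z_j<\sigma(a_j,\tau)\text{ for all }j\}.$$
By concavity of $\sigma$, these sets are convex and satisfy (2). Theorem 3 applies with $\theta=1/5$ and $\varepsilon=\eta/22$. ∎

### F. Proof of Proposition 1

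Take the zero word and $M$ other words. Each of these has ones on a common block of $m$ positions and on its own private block of $w$ positions, where $m+w$ is odd. When the zero word is sent, an error occurs exactly when
$$X+\max_{j\le M}Y_j\ge(m+w+1)/2,$$
where $X\sim\mathrm{Bin}(m,p)$ and the $Y_j\sim\mathrm{Bin}(w,p)$ are independent.

Put $r=(1-p_0)/p_0$ and $q_w(i,p)=\Pr\{Y_1\ge(m+w+1)/2-i\}$. Fix $m$ and $i_0$, and let
$$p=p_0+\frac{2p_0(1-p_0)}{1-2p_0}\cdot\frac xw,\qquad x\in[0,2\log r].$$
As $w\to\infty$, the ratio of consecutive binomial probabilities near $w/2$ tends to $1/r$. Changing $p_0$ to $p$ multiplies each of them by $e^x+o(1)$. Hence $q_w(i,p)/q_w(i_0,p_0)\to e^xr^{\,i-i_0}$.

Choose $M=\lfloor1/q_w(i_0,p_0)\rfloor$. The error rate then converges to
$$\Pi_m(x)=\sum_i\pi_i\,\mathcal G\big(x+(i-i_0)\log r\big),\qquad \mathcal G(y)=1-\exp(-e^y),$$
where $\pi$ is the $\mathrm{Bin}(m,p_0)$ distribution.

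Now choose $z$ with $Q(z)<\varepsilon$. Put $\sigma_m^2=mp_0(1-p_0)$ and $i_0=\lfloor mp_0+z\sigma_m\rfloor$, and let $m\to\infty$. Then $\Pi_m(x)\to Q(z)$. By the local limit theorem and dominated convergence,
$$\sigma_m\big(\Pi_m(x)-\Pi_m(0)\big)\to\varphi(z)\sum_{l\in\mathbb Z}\big[\mathcal G(x+l\log r)-\mathcal G(l\log r)\big].$$
The derivative of this limit has period $\log r$. It is not constant, because its first Fourier coefficient is a nonzero multiple of $\Gamma(1-2\pi\mathrm i/\log r)\ne0$. So the limit is not convex on $[0,2\log r]$.

Pointwise limits of convex functions are convex. Hence, for large $m$ and then large $w$, the error rate is not convex on the corresponding interval of $p$. It is increasing in $p$ and below $\varepsilon$ at the right endpoint, so it is below $\varepsilon$ throughout. ∎
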